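\documentclass[11pt,oneside,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[]{Robin eigenvalues on domains with outward peaks via averaging over cross-sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Pankrashkin, Sk and Vogel on the strong coupling asymptotics of Robin eigenvalues in domains with an outward peak of arbitrary Lipschitz cross-section. The Robin form is compared directly with the limiting one-dimensional form, without any transversal eigenvalue problem. The argument also reduces the remainder to $O(\alpha^2)$, where $\alpha$ is the Robin parameter.
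\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain (a connected open set) with outer unit normal $\nu$, and let $\alpha>0$. This note concerns the problem
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_\nu u=\alpha u\ \text{ on }\partial\Omega.
\]
By its eigenvalues we mean those of the self-adjoint operator $R^\Omega_\alpha$ in $L^2(\Omega)$ with the quadratic form
\[
r^\Omega_\alpha[u]:=\int_\Omega|\nabla u|^2\dd x-\alpha\int_{\partial\Omega}u^2\dd\cH^{d-1},\qquad u\in W^{1,2}(\Omega).
\]
Here $\cH^k$ is the Hausdorff measure of dimension $k$, and all functions are real-valued. We write $\lambda_1(T)\le\lambda_2(T)\le\dots$ for the eigenvalues of an operator $T$ below its essential spectrum, repeated according to multiplicity.

On Lipschitz domains one has $\lambda_j(R^\Omega_\alpha)=O(\alpha^2)$ as $\alpha\to+\infty$; see \cite{BFK} for a survey. Levitin and Parnovski \cite{LP} noticed that a peak makes the first eigenvalue diverge faster. We consider the class of peaks studied in \cite{PSV}, writing $x=(x_1,x')\in\R\times\R^{d-1}$.

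\begin{definition}\label{def}
Given $q>1$ and a bounded Lipschitz domain $\omega\subset\R^{d-1}$, the domain $\Omega$ has an \emph{outward peak} of order $q$ and cross-section $\omega$ if it is Lipschitz near each point of $\partial\Omega\setminus\{0\}$ and there is $\delta>0$ with
\[
\Omega\cap(-\delta,\delta)^d=\big\{(s,s^qt):\ 0<s<\delta,\ t\in\omega\big\}.
\]
\end{definition}

For $q<2$ the form $r^\Omega_\alpha$ is semibounded and closed on $W^{1,2}(\Omega)$, and $R^\Omega_\alpha$ has compact resolvent, see \cite{Dan,NT}. As in \cite{PSV}, this is part of the setting. For $\mu>0$ let $L_\mu$ be the Friedrichs extension in $L^2(0,\infty)$ of
\[
C^\infty_c(0,\infty)\ni h\mapsto-h''+\Big(\frac{m^2-2m}{4s^2}-\frac{\mu}{s^q}\Big)h,\qquad m:=q(d-1)>1.
\]
We prove the following.

\begin{theorem}\label{thm}
If $\Omega$ has an outward peak of order $q\in(1,2)$ and cross-section $\omega$, then for every fixed $j\in\N$
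\[
\lambda_j(R^\Omega_\alpha)=\bigg(\frac{\cH^{d-2}(\partial\omega)}{\cH^{d-1}(\omega)}\bigg)^{\frac2{2-q}}\lambda_j(L_1)\,\alpha^{\frac2{2-q}}+O(\alpha^2)\quad\text{as }\alpha\to+\infty.
\]
\end{theorem}

The main theorem of Pankrashkin, Sk and Vogel \cite{PSV} is this formula, under the same assumptions, with the remainder $O\big(\alpha^{\frac2{2-q}-(q-1)}\big)$. It is contained in Theorem~\ref{thm}, since
\[
\frac2{2-q}-(q-1)=2+\frac{q(q-1)}{2-q}>2.
\]
For round cross-sections the leading term was found earlier by Kova\v r\'\i k and Pankrashkin \cite{KP}. Both papers, like the related works on sharp cones \cite{PV} and non-isotropic peaks \cite{Vog}, use a reduction of Born--Oppenheimer type. One projects onto the Robin ground state of each section, controls the dependence of this state on $x_1$ by perturbation theory, and passes through a chain of truncated and rescaled operators.

Here we compare $R^\Omega_\alpha$ with $L_\mu$ in a single step in each direction. For the upper bound we regard a function of one variable as a function of $x_1$. For the lower bound we replace a function on $\Omega$ by its mean values over the sections, and the only information needed about $\omega$ is a trace inequality and the Poincar\'e inequality. In both cases we multiply by a cut-off function $\cos\theta$. The mass lost in these operations need not be estimated, because a negative Rayleigh quotient only decreases when its denominator is made smaller. In the lower bound we let the angle $\theta$ follow the slope of the peak, so that the cut-off also absorbs the error caused by the widening of the sections.

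The general tools are borrowed. Comparing eigenvalues through constant extension and transversal averaging is a standard method for Neumann Laplacians on thin domains \cite{EP,KZ,RSch}, and Lemma~\ref{lem-comp} is a variant of \cite[Lem.~2.1]{EP} for negative eigenvalues. Sectional means are also customary in the theory of Sobolev spaces on peaks \cite{MP}. The cut-off $\cos\theta$ is one half of an IMS partition of unity; such a partition is used in \cite[Sec.~3.1]{KP} to truncate $L_\mu$. Lemmas~\ref{lem-1d}--\ref{lem-core} are elementary facts that appear in some form in \cite{KP,PSV,PV}, and we include their proofs.

Section~\ref{sec-prep} contains these preliminaries, and the two comparisons are carried out in Section~\ref{sec-proof}. From now on $\Omega$ is as in Theorem~\ref{thm} and $\alpha\ge1$. The letter $C$ stands for positive constants that may change from line to line and depend only on the geometry. We abbreviate
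\[
|\omega|:=\cH^{d-1}(\omega),\qquad|\partial\omega|:=\cH^{d-2}(\partial\omega),\qquad A:=|\partial\omega|/|\omega|.
\]

\section{Preparations}\label{sec-prep}

\subsection{Traces on bounded Lipschitz domains}
For a bounded open set $U\subset\R^n$ with Lipschitz boundary, the classical trace theorem \cite[Sec.~4.3]{EG} states that
\begin{equation}\label{trace}
\int_{\partial U}|h|\dd\cH^{n-1}\le C\int_U\big(|h|+|\nabla h|\big)\dd x\quad\text{for all }h\in W^{1,1}(U).
\end{equation}

\begin{lemma}\label{lem-slice}
If $v\in C^1(\R^{d-1})$ and $\bar v$ is its mean value over $\omega$, then
\[
\frac1{|\partial\omega|}\int_{\partial\omega}v^2\dd\cH^{d-2}\le\bar v^2+C\|v\|_{L^2(\omega)}\|\nabla v\|_{L^2(\omega)}.
\]
\end{lemma}

\begin{proof}
Apply \eqref{trace} on $\omega$ to $h:=v^2-\bar v^2$. With norms taken in $L^2(\omega)$, we have $\int_\omega|\nabla h|\le2\|v\|\|\nabla v\|$, and $\int_\omega|h|\le\|v+\bar v\|\|v-\bar v\|\le C\|v\|\|\nabla v\|$ by the Poincar\'e inequality.
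\end{proof}

\subsection{Comparison of negative eigenvalues}
Let $T$ be a lower semibounded self-adjoint operator with quadratic form $t$, and let $D$ be a core of $t$. By the min-max principle \cite[Sec.~XIII.1]{RS}, the numbers
\[
\Lambda_j(T):=\inf_{\substack{S\subset D\\ \dim S=j}}\ \sup_{u\in S\setminus\{0\}}\frac{t[u]}{\|u\|^2}
\]
do not depend on $D$, and $\Lambda_j(T)=\lambda_j(T)$ whenever $\Lambda_j(T)$ lies below the essential spectrum.

\begin{lemma}\label{lem-comp}
Let $T_1,T_2$ be two such operators, possibly in different spaces, with forms $t_1,t_2$. Let $J$ be a linear map from a core $D$ of $t_1$ to the domain of $t_2$ such that, for some $\kappa\ge0$,
\[
\|Ju\|\le\|u\|,\qquad t_2[Ju]\le t_1[u]+\kappa\|u\|^2\qquad\text{for all }u\in D.
\]
Then $\min\{\Lambda_j(T_2),0\}\le\Lambda_j(T_1)+\kappa$ for all $j\in\N$.
\end{lemma}

\begin{proof}
We may assume that $\Lambda_j(T_1)+\kappa<0$. For any $E\in(\Lambda_j(T_1)+\kappa,0)$ there is a $j$-dimensional subspace $S\subset D$ on which $t_1[u]+\kappa\|u\|^2\le E\|u\|^2$. As $E<0$, this gives
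\[
t_2[Ju]\le E\|u\|^2\le E\|Ju\|^2\quad\text{for all }u\in S.
\]
The first inequality shows that $J$ is injective on $S$. Hence $\dim J(S)=j$ and $\Lambda_j(T_2)\le E$.
\end{proof}

\subsection{The one-dimensional operator}
The section of the peak at $x_1=s$ has volume $w(s):=|\omega|s^m$. In the space $L^2\big((0,\infty),w\dd s\big)$, whose norm we denote by $\|\cdot\|_w$, consider the form
\[
b_\mu[f]:=\int_0^\infty\big(|f'|^2-\mu s^{-q}f^2\big)\,w\dd s.
\]
For $f\in C^\infty_c(0,\infty)$ and $h:=\sqrt w f$ we have $\sqrt wf'=h'-\frac m{2s}h$, and integration by parts gives
\[
b_\mu[f]=\int_0^\infty\Big[|h'|^2+\Big(\frac{m^2-2m}{4s^2}-\frac\mu{s^q}\Big)h^2\Big]\dd s.
\]
Through the unitary map $f\mapsto\sqrt wf$ we therefore regard $b_\mu$ as the form of $L_\mu$, with core $C^\infty_c(0,\infty)$. By mollification, its domain contains all Lipschitz functions with compact support in $(0,\infty)$.

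\begin{lemma}\label{lem-1d}
For all $\mu>0$ and $j\in\N$ one has $\Lambda_j(L_\mu)=\lambda_j(L_\mu)=\mu^{\frac2{2-q}}\lambda_j(L_1)<0$.
\end{lemma}

\begin{proof}
Since $m^2-2m>-1$, Hardy's inequality $\|h/s\|\le2\|h'\|$ shows that $b_0[f]$ is comparable to $\|h'\|^2$. The form $\int_0^\infty s^{-q}h^2\dd s$ is compact on $W^{1,2}_0(0,\infty)$: the intervals $(0,\eps)$ and $(1/\eps,\infty)$ contribute at most $4\eps^{2-q}\|h'\|^2+\eps^q\|h\|^2$, and Rellich's theorem applies in between. Thus $L_\mu$ is semibounded and, by Weyl's theorem, has no negative essential spectrum.

The substitution $f\mapsto f(\mu^{\frac1{2-q}}\,\cdot\,)$ in the Rayleigh quotient gives $\Lambda_j(L_\mu)=\mu^{\frac2{2-q}}\Lambda_j(L_1)$. On a fixed $j$-dimensional subspace of $C^\infty_c(0,\infty)$ the form $b_\mu$ is negative definite for large $\mu$. So $\Lambda_j(L_\mu)$ is negative for large $\mu$, hence for all $\mu>0$, and it is an eigenvalue.
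\end{proof}

\subsection{Integration over the peak}
Put $F(s,t):=(s,s^qt)$, $a:=\delta/2$ and
\[
V:=F\big((0,a)\times\omega\big),\qquad\Gamma:=F\big((0,a)\times\partial\omega\big),\qquad\Omega':=\Omega\setminus\overline V.
\]
Then $\Gamma\subset\partial\Omega\subset\{0\}\cup\Gamma\cup\partial\Omega'$. The set $\Omega'$ has Lipschitz boundary, since near the cut at $x_1=a$ it is the diffeomorphic image of the cylinder $(a,\delta)\times\omega$ under $F$. For a continuous function $h$ on $\overline V$ and $s\in(0,a)$ we denote the mean values over a section and over its boundary by
\[
\av h(s):=\frac1{|\omega|}\int_\omega h(s,s^qt)\dd t,\qquad
\av h_\partial(s):=\frac1{|\partial\omega|}\int_{\partial\omega}h(s,s^qt)\dd\cH^{d-2}(t).
\]
The Cauchy--Schwarz inequality and Fubini's theorem give
\begin{equation}\label{fubini}
\av h^2\le\av{h^2},\qquad\int_Vh\dd x=\int_0^a\av h\,w\dd s.
\end{equation}
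The slope of the peak is measured by
\[
\tau(s):=q\rho s^{q-1},\qquad\rho:=\sup_{t\in\omega}|t|.
\]

\begin{lemma}\label{lem-area}
For any continuous $h\ge0$ on $\overline V$,
\[
A\int_0^as^{-q}\av h_\partial\,w\dd s\le\int_\Gamma h\dd\cH^{d-1}\le A\int_0^a\sqrt{1+\tau^2}\,s^{-q}\av h_\partial\,w\dd s.
\]
\end{lemma}

\begin{proof}
At almost every $t\in\partial\omega$ there is a tangent space to $\partial\omega$; let $e_1,\dots,e_{d-2}$ be an orthonormal basis of it (empty if $d=2$). The Jacobian of $F$ along $(0,a)\times\partial\omega$ is the volume of the parallelepiped spanned by the vectors $(0,s^qe_k)$ and $(1,qs^{q-1}t)$. The former span a base of volume $s^{q(d-2)}$. The height is at least the first component of the last vector and at most its length, so it lies between $1$ and $\sqrt{1+\tau^2}$. As $|\partial\omega|s^{q(d-2)}=As^{-q}w(s)$, the area formula gives the claim.
\end{proof}

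\begin{lemma}\label{lem-core}
The set $\cD$ of restrictions to $\Omega$ of functions in $C^\infty_c(\R^d\setminus\{0\})$ is dense in $W^{1,2}(\Omega)$, and hence is a core of $r^\Omega_\alpha$.
\end{lemma}

\begin{proof}
By truncation it suffices to approximate a bounded $u\in W^{1,2}(\Omega)$. Let $\zeta$ be smooth, supported in the unit ball and equal to $1$ near $0$, and put $\zeta_\eps:=\zeta(\cdot/\eps)$. Then
\[
\int_\Omega|u\nabla\zeta_\eps|^2\dd x=O\Big(\eps^{-2}\int_0^\eps w\dd s\Big)=O(\eps^{m-1})\to0\quad\text{as }\eps\to0,
\]
and together with dominated convergence this gives $(1-\zeta_\eps)u\to u$ in $W^{1,2}(\Omega)$. The support of $(1-\zeta_\eps)u$ meets only the Lipschitz part of $\partial\Omega$, so the usual local translation and mollification \cite[Sec.~4.2]{EG} approximate this function by elements of $\cD$.
\end{proof}

\section{Spectral asymptotics and the proof of Theorem~\ref{thm}}\label{sec-proof}

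In both subsections we use the inequality
\begin{equation}\label{cs}
(X\cos\theta+Y\sin\theta)^2\le X^2+Y^2.
\end{equation}

\subsection{Upper bound}

\begin{lemma}\label{lem-up}
For each $j\in\N$ and all large $\alpha$ one has $\lambda_j(R^\Omega_\alpha)\le(A\alpha)^{\frac2{2-q}}\lambda_j(L_1)+C\alpha$.
\end{lemma}

\begin{proof}
Let $\theta(s):=\min\{\pi s/a,\pi/2\}$. For $f\in C^\infty_c(0,\infty)$ the function $g:=f\cos\theta$ is Lipschitz with compact support in $(0,a)$. Define $Jf\in W^{1,2}(\Omega)$ by $Jf(x):=g(x_1)$ in $V$ and $Jf:=0$ elsewhere. Then $\|Jf\|_{L^2(\Omega)}=\|g\|_w\le\|f\|_w$. By \eqref{cs} we have $|g'|^2\le|f'|^2+|\theta'|^2f^2$, so the left inequality in Lemma~\ref{lem-area} yields
\[
r^\Omega_\alpha[Jf]\le b_{A\alpha}[g]\le b_{A\alpha}[f]+\int_0^\infty\big(|\theta'|^2+A\alpha s^{-q}\sin^2\theta\big)f^2w\dd s\le b_{A\alpha}[f]+C\alpha\|f\|_w^2.
\]
In the last step we used $\sin^2\theta\le\sin^q\theta\le(\pi s/a)^q$. Lemmas~\ref{lem-comp} and~\ref{lem-1d} now give
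\[
\min\{\lambda_j(R^\Omega_\alpha),0\}\le(A\alpha)^{\frac2{2-q}}\lambda_j(L_1)+C\alpha.
\]
For large $\alpha$ the right-hand side is negative, so the minimum equals $\lambda_j(R^\Omega_\alpha)$.
\end{proof}

\subsection{Lower bound}
This time the angle is a multiple of the slope $\tau$, kept constant below the length scale $\alpha^{-1/(2-q)}$ of the operator $L_{A\alpha}$.

\begin{lemma}\label{lem-low}
For each $j\in\N$ and all large $\alpha$ one has $\lambda_j(R^\Omega_\alpha)\ge(A\alpha)^{\frac2{2-q}}\lambda_j(L_1)-C\alpha^2$.
\end{lemma}

\begin{proof}
Fix $K\ge2q\rho$ with $Ka^{q-1}>\pi/2$, and set
\[
s_0:=\alpha^{-\frac1{2-q}},\qquad
\theta(s):=\min\Big\{K\max\{s,s_0\}^{q-1},\frac\pi2\Big\},\qquad
\theta_0:=Ks_0^{q-1},\qquad
\mu:=\frac{A\alpha}{\cos^3\theta_0},
\]
where $\alpha$ is so large that $\theta_0\le1$. Note that $s_0^{q-2}=\alpha$, and that $2\tau\le\theta\le\tan\theta$ wherever $\theta<\pi/2$. Hence
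\begin{equation}\label{theta}
|\theta'|\le K\alpha,\qquad\tau\cos\theta\le\tfrac12\sin\theta.
\end{equation}
Moreover,
\begin{equation}\label{pot}
s^{-q}\Big(A\alpha\sqrt{1+\tau^2}-\mu\cos^2\theta\Big)\le C\alpha^2\quad\text{for all }s\in(0,a).
\end{equation}
Indeed, for $s\le s_0$ we have $\theta=\theta_0$ and $\tau\le\tan\theta_0$, so $\sqrt{1+\tau^2}\le1/\cos\theta_0$ and the left-hand side is non-positive. For $s>s_0$ we use $\mu\ge A\alpha$ to bound it by $A\alpha s^{-q}(\tau^2+\sin^2\theta)\le C\alpha s^{q-2}\le C\alpha^2$.

For $u\in\cD$ define $f=Ju$ by
\[
f:=\av u\cos\theta\ \text{ on }(0,a),\qquad f:=0\ \text{ on }[a,\infty).
\]
As $u$ vanishes near the origin and $\theta=\pi/2$ near $a$, the function $f$ is Lipschitz with compact support in $(0,a)$. By \eqref{fubini} we have $\|f\|_w\le\|u\|_{L^2(\Omega)}$. We need three estimates, in which $\nabla'$ is the gradient with respect to $x'$.

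\smallskip
\emph{The derivative of $f$.} The $s$-derivative of $u(s,s^qt)$ is $\partial_1u+qs^{q-1}t\cdot\nabla'u$, which gives $|\av u'|\le\av{|\partial_1u|}+\tau\av{|\nabla'u|}$. Thus, by \eqref{theta},
\[
|f'|\le\av{|\partial_1u|}\cos\theta+\Big(\tfrac12\av{|\nabla'u|}+K\alpha\av{|u|}\Big)\sin\theta.
\]
Using \eqref{cs}, $(X+Y)^2\le2X^2+2Y^2$ and \eqref{fubini}, we obtain
\begin{equation}\label{one}
\int_0^a|f'|^2w\dd s\le\int_V\Big(|\partial_1u|^2+\tfrac12|\nabla'u|^2+2K^2\alpha^2u^2\Big)\dd x.
\end{equation}

\smallskip
\emph{The boundary of the peak.} Lemma~\ref{lem-slice} applied to $v(t):=u(s,s^qt)$, whose gradient is $s^q\nabla'u$, reads
\[
s^{-q}\av{u^2}_\partial\le s^{-q}\av u^2+C\av{u^2}^{1/2}\av{|\nabla'u|^2}^{1/2}.
\]
Multiply this by $A\alpha\sqrt{1+\tau^2}$, which is at most $C\alpha$ on $(0,a)$. Applying \eqref{pot} to the first term on the right and Young's inequality to the second, we find
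\[
A\alpha\sqrt{1+\tau^2}\,s^{-q}\av{u^2}_\partial\le\mu s^{-q}f^2+\tfrac12\av{|\nabla'u|^2}+C\alpha^2\av{u^2}.
\]
Integration against $w\dd s$ and Lemma~\ref{lem-area} give
\begin{equation}\label{two}
\alpha\int_\Gamma u^2\dd\cH^{d-1}-\mu\int_0^as^{-q}f^2w\dd s\le\int_V\Big(\tfrac12|\nabla'u|^2+C\alpha^2u^2\Big)\dd x.
\end{equation}

\smallskip
\emph{The rest of the boundary.} By \eqref{trace} on $\Omega'$ with $h=u^2$ and Young's inequality,
\begin{equation}\label{three}
\alpha\int_{\partial\Omega\setminus\Gamma}u^2\dd\cH^{d-1}\le C\alpha\int_{\Omega'}\big(u^2+|u||\nabla u|\big)\dd x\le\int_{\Omega'}\big(|\nabla u|^2+C\alpha^2u^2\big)\dd x.
\end{equation}

\smallskip
The sum of \eqref{one}, \eqref{two} and \eqref{three} is
\[
b_\mu[Ju]\le r^\Omega_\alpha[u]+C\alpha^2\|u\|^2_{L^2(\Omega)}\quad\text{for all }u\in\cD.
\]
Since $\cD$ is a core (Lemma~\ref{lem-core}) and $\lambda_j(L_\mu)<0$ (Lemma~\ref{lem-1d}), Lemma~\ref{lem-comp} shows that
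\[
\mu^{\frac2{2-q}}\lambda_j(L_1)=\lambda_j(L_\mu)\le\lambda_j(R^\Omega_\alpha)+C\alpha^2.
\]
It remains to observe that $\mu^{\frac2{2-q}}=(A\alpha)^{\frac2{2-q}}\big(1+O(\theta_0^2)\big)$ and $\alpha^{\frac2{2-q}}\theta_0^2=K^2s_0^{2q-4}=K^2\alpha^2$.
\end{proof}

Lemmas~\ref{lem-up} and~\ref{lem-low} together prove Theorem~\ref{thm}.

\begin{thebibliography}{99}

\bibitem{BFK} D. Bucur, P. Freitas, J. Kennedy: \emph{The Robin problem.} In: A. Henrot (ed.), Shape optimization and spectral theory, De Gruyter Open, 2017, 78--119.

\bibitem{Dan} D. Daners: \emph{Principal eigenvalues for generalised indefinite Robin problems.} Potential Anal. 38 (2013), 1047--1069.

\bibitem{EG} L. C. Evans, R. F. Gariepy: \emph{Measure theory and fine properties of functions.} CRC Press, 1992.

\bibitem{EP} P. Exner, O. Post: \emph{Convergence of spectra of graph-like thin manifolds.} J. Geom. Phys. 54 (2005), 77--115.

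\bibitem{KP} H. Kova\v r\'\i k, K. Pankrashkin: \emph{Robin eigenvalues on domains with peaks.} J. Differential Equations 267 (2019), 1600--1630; arXiv:1803.09295.

\bibitem{KZ} P. Kuchment, H. Zeng: \emph{Convergence of spectra of mesoscopic systems collapsing onto a graph.} J. Math. Anal. Appl. 258 (2001), 671--700.

\bibitem{LP} M. Levitin, L. Parnovski: \emph{On the principal eigenvalue of a Robin problem with a large parameter.} Math. Nachr. 281 (2008), 272--281.

\bibitem{MP} V. G. Maz'ya, S. V. Poborchi: \emph{Differentiable functions on bad domains.} World Scientific, 1997.

\bibitem{NT} S. A. Nazarov, J. Taskinen: \emph{Spectral anomalies of the Robin Laplacian in non-Lipschitz domains.} J. Math. Sci. Univ. Tokyo 20 (2013), 27--90.

\bibitem{PSV} K. Pankrashkin, F. Sk, M. Vogel: \emph{Laplacian eigenvalues for large negative Robin parameters on domains with outward peaks.} NoDEA Nonlinear Differential Equations Appl. (2025), doi:10.1007/s00030-025-01136-5; arXiv:2504.04996.

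\bibitem{PV} K. Pankrashkin, M. Vogel: \emph{Asymptotics of Robin eigenvalues on sharp infinite cones.} J. Spectr. Theory 13 (2023), 201--241.

\bibitem{RS} M. Reed, B. Simon: \emph{Methods of modern mathematical physics IV: Analysis of operators.} Academic Press, 1978.

\bibitem{RSch} J. Rubinstein, M. Schatzman: \emph{Variational problems on multiply connected thin strips I: Basic estimates and convergence of the Laplacian spectrum.} Arch. Ration. Mech. Anal. 160 (2001), 271--308.

\bibitem{Vog} M. Vogel: \emph{Asymptotics of Robin eigenvalues for non-isotropic peaks.} arXiv:2308.02455.

\end{thebibliography}

\end{document}
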